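\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varepsilon}
\newcommand{\Ai}{\operatorname{Ai}}

\title{\bf Instability of highly excited states for the Choquard--Pekar equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the radial standing waves of
$$
i\partial_t\Psi+\Delta\Psi+\Big(\frac{1}{4\pi|x|}\ast|\Psi|^2\Big)\Psi=0\quad\mbox{in }\R^3 .
$$
Numerical work has long indicated that the waves with $n\ge1$ nodes are unstable, and that at fixed mass their frequencies behave like $n^{-2}$. We prove linear and orbital instability for all but finitely many $n$, and we show that the number of growing modes tends to infinity with $n$. We also prove the $n^{-2}$ law and find its constant in closed form.
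\end{abstract}

\section{Introduction}

The Choquard--Pekar equation
\begin{equation}\label{H}
i\partial_t\Psi+\Delta\Psi+\Big(\frac{1}{4\pi|x|}\ast|\Psi|^2\Big)\Psi=0\quad\mbox{in }\R^3
\end{equation}
is a model for polarons and, under the name of Schr\"odinger--Newton equation, for self-gravitating quantum matter; see the survey \cite{MS}. A real function $u\in H^1(\R^3)$ gives a standing wave $\Psi=e^{i\lambda t}u$, $\lambda>0$, when
$$
-\Delta u+\lambda u=Vu,\qquad V=\frac{1}{4\pi|x|}\ast u^2 .\eqno{(C)_\lambda}
$$
We call a radial solution of $(C)_\lambda$ with exactly $n$ zeros in $0<r<\infty$ an \emph{$n$-th state}. Such states exist for every $n\ge0$; see \cite{TM}, \cite[Theorem 9.5]{W} and the discussion in \cite{MS}.

The ground state, $n=0$, is well understood. It is unique \cite{Li}, orbitally stable \cite{CL} and nondegenerate \cite{Le}. Uniqueness and nondegeneracy have recently been extended to other kernels and exponents in \cite{FLZ,XZZ}. What is known about the dynamics near the excited states, $n\geq 1$, is numerical. Harrison, Moroz and Tod \cite{HMT} found complex unstable eigenvalues for the radial linearization, and the simulations of Guzm\'an and Ure\~na-L\'opez \cite{GU} show these states decaying. The excited states are therefore expected to be unstable. To our knowledge, this has not been proved for any of them.

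Our purpose is to prove this instability when $n$ is large. Writing $\Psi=e^{i\lambda t}(u+v_1+iv_2)$, the linearization of \eqref{H} is
\begin{equation}\label{lin}
\partial_tv_1=L_-v_2,\qquad\partial_tv_2=-L_+v_1,
\end{equation}
where $L_-=-\Delta+\lambda-V$ and $L_+=L_--2u(-\Delta)^{-1}u$. For local Schr\"odinger equations, Grillakis \cite{G} and Jones \cite{J} obtained real growing modes from a gap between the Morse indices of $L_+$ and $L_-$. For radial perturbations that gap is supplied by a mass-supercritical nonlinearity, whereas \eqref{H} is subcritical. The other general approach \cite{Cu} is conditional on a Fermi golden rule. We shall find an index gap among nonradial perturbations.

One step of the method resembles the idea used by Alves, N\'obrega and Yang \cite{ANY} to build multi-bump solutions, which they adapted from Ghimenti and Van Schaftingen \cite{GS}. One cuts a function into pieces with disjoint supports and gives each piece its own amplitude. The nonlocal term couples all the pieces, but it is a square, and this makes the energy strictly concave in suitable amplitude variables. Here we work with the second variation, taking as pieces the nodal parts of a solution of $L_-v=0$ with angular momentum $\ell$. They provide one negative direction of $L_+$ for each nonpositive eigenvalue of $L_-$. The new step is to add one more direction, which moves the mass of $u$ between solid angles at almost no cost when $\ell$ is even and $n$ is large. This is a quantum counterpart of Antonov's radial orbit instability in stellar dynamics \cite{An}.

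\begin{theorem}\label{main1}
For every even $\ell\ge2$ there is $n_\ell$ with the following property. If $u$ is an $n$-th state with $n\ge n_\ell$, then there is $\sigma>0$ such that, for every real spherical harmonic $Y$ of degree $\ell$, the system \eqref{lin} has a solution
$$
e^{\sigma t}\,\frac{Y(x/r)}{r}\,\big(w_1(r),w_2(r)\big),\qquad r=|x|,
$$
with real $(w_1,w_2)\neq(0,0)$ and both components in $H^2(\R^3)$. In particular, the number of linearly independent growing modes tends to infinity with $n$.
\end{theorem}

The nonlinear statement follows from this one.

\begin{theorem}\label{main2}
Every $n$-th state $u$ with $n\ge n_2$ is orbitally unstable. That is, there are $\vr_0>0$ and solutions $\Psi$ of \eqref{H}, with $\Psi(0)$ arbitrarily close to $u$ in $H^1$, such that
$$
\sup_{t>0}\ \inf_{\vartheta\in\R,\ \xi\in\R^3}\|\Psi(t)-e^{i\vartheta}u(\cdot-\xi)\|_{H^1}\ge\vr_0 .
$$
\end{theorem}

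A second numerical observation about the same states, due to Bernstein, Giladi and Jones \cite{BGJ} (see also \cite{HMT}), is that their frequencies obey a law of Bohr type. We prove it as well. Let $\tau_*=-1.01879\ldots$ be the largest zero of the derivative of the Airy function $\Ai$.

\begin{theorem}\label{main3}
For each $n$, let $u_n$ be an $n$-th state with frequency $\lambda_n$, and put $\mu_n=\frac1{4\pi}\int_{\R^3}u_n^2\,dx$. Then
$$
\lim_{n\to\infty}\frac{n^2\lambda_n}{\mu_n^2}=\frac{4|\tau_*|^3}{9\pi^2}.
$$
\end{theorem}

\begin{remark}
Instability is expected for every $n\ge1$. Theorems \ref{main1} and \ref{main2} fall short of this: they leave open the finitely many $n<n_2$, and we do not compute $n_2$. None of the theorems needs the $n$-th state to be unique.
\end{remark}

\begin{remark}
For $-\frac12\Delta\varphi-(|x|^{-1}\ast\varphi^2)\varphi=E_n\varphi$ with $\|\varphi\|_{L^2}=1$ we have $\mu_n=2$ and $\lambda_n=-2E_n$. Theorem \ref{main3} then reads
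$$
n^2E_n\to-\frac{8|\tau_*|^3}{9\pi^2}=-0.0952\ldots,
$$
while the fit in \cite{BGJ} gives about $-0.096$. The limit profile in the proof is Agekyan's stellar model with purely radial orbits \cite{Ag}. We claim no novelty for that model or for its integration by Airy functions.
\end{remark}

To pass from Theorem \ref{main1} to Theorem \ref{main2} we use the following classical result.

\begin{proposition}[{\cite[Theorem 5.1.5]{He}}]\label{Henry}
Let $F$ map a neighborhood of $0$ in a Banach space into that space, with $F(v)=Tv+O(\|v\|^2)$, where $T$ is bounded, linear and has spectral radius larger than $1$. Then there is a ball around $0$ which is left by the iterates $F^j(v)$ of some arbitrarily small $v$.
\end{proposition}

Throughout, $u$ is an $n$-th state and $y(r)=ru(r)$. Integrals without a domain are taken over $(0,\infty)$. By Newton's theorem,
\begin{equation}\label{ode}
y''=(\lambda-V)y,\qquad V(r)=\int\frac{y(s)^2}{\max\{r,s\}}\,ds .
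\end{equation}
Hence $y'(0)\ne0$, the zeros of $y$ are simple, and $y,y'$ decay exponentially. The Nehari and Poho\v zaev identities \cite{MS} give
\begin{equation}\label{vir}
\lambda\int y^2=\frac34\int Vy^2 .
\end{equation}

The plan is as follows. Section 2 derives a sufficient condition for instability from the decomposition into pieces. Section 3 describes the $n$-th states for large $n$. Section 4 verifies the condition and proves Theorem \ref{main1}. Sections 5 and 6 contain the proofs of Theorems \ref{main2} and \ref{main3}.

\section{The problem $(L)_\ell$}

Fix $\ell\ge1$ and put $\nu=\ell(\ell+1)$. On functions $r^{-1}w(r)Y(x/r)$, the operators $L_-$ and $L_+$ act as the self-adjoint operators $H$ and $H-2K$ of $L^2(0,\infty)$, where
$$
H=-\frac{d^2}{dr^2}+\frac{\nu}{r^2}+\lambda-V,\qquad Kw=y\,G(yw),
$$
$$
G\rho(r)=\frac1{2\ell+1}\int\frac{\min\{r,s\}^\ell}{\max\{r,s\}^{\ell+1}}\,\rho(s)\,ds .
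$$
So we look for $\sigma>0$ and a nonzero pair $w_1,w_2\in D(H)$ with
$$
Hw_2=\sigma w_1,\qquad (H-2K)w_1=-\sigma w_2 .\eqno{(L)_\ell}
$$
The essential spectrum of $H$ is $[\lambda,\infty)$. The operator $K$ is compact, since $u(-\Delta)^{-1}u$ is Hilbert--Schmidt.

Let $(\cdot,\cdot)_*$ be the scalar product of the norm
$$
\|\psi\|_*^2=\int\big(r^2\psi'^2+\nu\psi^2\big)\,dr ,
$$
which is the Dirichlet norm of $\psi Y$ for normalized $Y$. Then $(G(yw),\psi)_*=\int y\psi w$, and the Coulomb term is a square: $\langle Kw,w\rangle=\|G(yw)\|_*^2$. As $y\ne0$ almost everywhere, we obtain
\begin{equation}\label{square}
\langle Kw,w\rangle>0\ \ \mbox{for } w\neq0,\qquad
\langle Kw,w\rangle\ge2\int y\psi w-\|\psi\|_*^2\ \ \mbox{if }\|\psi\|_*<\infty .
\end{equation}

We say that $u$ satisfies the \emph{instability condition} if there are $\chi\in D(H)$ and $\psi$ such that
$$
H\chi=y\psi,\qquad\|\psi\|_*^2<2\int y\psi\chi .\eqno{(I)_\ell}
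$$
Let $p$ be the number of negative eigenvalues of $H$, and let $d=\dim\ker H\in\{0,1\}$.

\begin{lemma}\label{pieces}
If $(I)_\ell$ holds, the quadratic form of $H-2K$ is negative definite on a space of dimension $p+d+1$.
\end{lemma}

\begin{proof}
Let $Z\ne0$ be a solution of the differential equation $HZ=0$ with $Z=O(r^{\ell+1})$ at the origin. By Sturm's oscillation theorem, $Z$ has exactly $p$ zeros in $(0,\infty)$. Moreover $Z\in L^2$ exactly when $d=1$.

Restrict $Z$ to each of its $p$ bounded nodal intervals, and also to the unbounded one if $d=1$, and extend by zero. This gives pieces $Z_1,\dots,Z_{p+d}$ in the form domain of $H$. Write $H[\cdot]$ for the quadratic form. Integration by parts gives $H[Z_j]=0$. The pieces live on disjoint intervals, so $H[\phi]=0$ for every $\phi=\sum_j t_jZ_j$.

Put $A=\int y\psi\chi$ and $w=\phi+t\chi$. Since $H\chi=y\psi$,
$$
H[w]=2t\int y\psi\phi+t^2A .
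$$
By \eqref{square}, applied with $t\psi/2$,
$$
2\langle Kw,w\rangle\ge2t\int y\psi\phi+2t^2A-\frac{t^2}2\|\psi\|_*^2 .
$$
The terms that couple $\chi$ to the pieces cancel, and
$$
H[w]-2\langle Kw,w\rangle\le-\frac{t^2}{2}\big(2A-\|\psi\|_*^2\big).
$$
This is negative if $t\ne0$. If $t=0$ and $\phi\neq0$, the left side equals $-2\langle K\phi,\phi\rangle<0$. So the form is negative for every nonzero choice of the $p+d+1$ amplitudes.
\end{proof}

The next lemma is a form of the criterion of Grillakis and Jones \cite{G,J}. We include its short proof.

\begin{lemma}\label{eig}
If $(I)_\ell$ holds, then $(L)_\ell$ has a real solution with $\sigma>0$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $E=(\ker H)^\perp$. On $E$ the operator $H^{-1}$ is bounded. Consider
$$
A_\sigma=H-2\Pi K+\sigma^2H^{-1}\quad\mbox{on }E,\qquad\sigma\ge0 .
$$
Its essential spectrum lies in $[\lambda,\infty)$, and its $(p+1)$-th min-max value $\kappa(\sigma)$ is continuous in $\sigma$.

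The space given by Lemma \ref{pieces} meets $E$ in dimension at least $p+1$, so $\kappa(0)<0$. On the positive spectral subspace of $H$, which has codimension $p$ in $E$, the form of $A_\sigma$ is bounded below by $2\sigma-2\|K\|$. So $\kappa(\sigma)>0$ for large $\sigma$.

Hence $\kappa(\sigma)=0$ for some $\sigma>0$, and there is a real $w_1\ne0$ with $A_\sigma w_1=0$. Put $w_2=-\sigma^{-1}(H-2K)w_1$. Then $w_2-\sigma H^{-1}w_1\in\ker H$, so $w_2\in D(H)$ and $Hw_2=\sigma w_1$.
\end{proof}

\section{The limit $n\to\infty$}

The function $V$ is decreasing, so \eqref{vir} gives $\lambda\le\frac34V(0)$. The scaling $u\mapsto s^2u(s\,\cdot)$ multiplies $\lambda$, $V(0)$ and $\sigma$ by $s^2$ and preserves $n$. In Sections 3 and 4 we therefore assume that
\begin{equation}\label{norm}
V(0)-\lambda=1,\qquad\mbox{so that}\qquad\int\frac{y^2}{r}=V(0)\le4 .
\end{equation}
We may also assume $a=y'(0)>0$. Put $\vr=a^2$ and $P=V(0)-V$. Then $P$ increases from $0$ to $1+\lambda$, and
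\begin{equation}\label{sys}
y''+(1-P)y=0,\qquad r^2P'(r)=\int_0^ry^2 .
\end{equation}

Where $P\ge1$, the function $y^2$ is convex and tends to $0$. Thus $y$ has no zero there, and $|y'|$ decreases. Also
\begin{equation}\label{energy}
y'^2+(1-P)y^2\le\vr ,
\end{equation}
because the left side has derivative $-P'y^2$. It follows that
\begin{equation}\label{basic}
|y'|\le a,\qquad|y|\le ar,\qquad P'\le\vr r/3,\qquad P\le\vr r^2/6\qquad\mbox{for all }r>0 .
\end{equation}

\begin{lemma}\label{small}
For every $n$-th state with $n\geq1$ we have $\vr\le12/\log(n+1)$.
\end{lemma}

\begin{proof}
Let $0=r_0<r_1<\dots<r_n$ be the zeros of $y$, and let $d_j=r_j-r_{j-1}$. We have $P<1$ on $[0,r_n]$. On this interval $y^2+y'^2/(1-P)$ is nondecreasing and starts from $\vr$. Hence the maximum of $y^2$ on each $[r_{j-1},r_j]$ is at least $\vr$. Since $|y|$ is concave on $[r_{j-1},r_j]$,
$$
\int_{r_{j-1}}^{r_j}y^2\ge\frac{\vr d_j}{3}.
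$$
Sturm's comparison theorem gives $d_j\le\pi(1-P(r_j))^{-1/2}\le d_{j+1}$ for $j<n$. So $r_j\le jd_j$, and \eqref{norm} yields
$$
4\ge\frac\vr3\sum_{j=1}^n\frac{d_j}{r_j}\ge\frac{\vr}{3}\sum_{j=1}^n\frac1j\ge\frac\vr3\log(n+1).\qedhere
$$
\end{proof}

The following bounds are uniform up to $r=\infty$.

\begin{lemma}\label{bounds}
There is an absolute constant $C$ such that, if $\vr\le1$ and $r\ge1$,
$$
P+rP'\le C\vr\log(2r),\qquad\int_0^ry^2\le C\vr r\log(2r),\qquad y^2\le C\vr r .
$$
\end{lemma}

\begin{proof}
Define $R$ by $P(R)=1/2$. By \eqref{basic}, $R>1$. On $[0,R]$, \eqref{energy} gives $y^2\le2\vr$, and so $rP'\le2\vr$. Hence $P\le2\vr\log(2r)$ on $[1,R]$.

For $r\ge R$ we use $rP'\le V$, which follows from \eqref{ode}. It gives
$$
P+rP'\le V(0)\le4=8P(R)\le16\vr\log(2r).
$$
This proves the first bound. The second follows from \eqref{sys}. The third follows from the second and from $|y(r)|^3\le3a\int_0^ry^2$.
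\end{proof}

By \eqref{basic}, $P\to0$ on bounded intervals as $\vr\to0$. Consequently, in $C^1$ on bounded intervals,
\begin{equation}\label{limit}
\frac ya\to\sin r,\qquad\frac P\vr\to P_0,\qquad\mbox{where }\ P_0(0)=0,\quad r^2P_0'(r)=\int_0^r\sin^2s\,ds .
\end{equation}
Note that $P_0'>0$, and that $P_0'=O(1/r)$ and $P_0=O(\log r)$ at infinity.

\section{The condition $(I)_\ell$ for even $\ell$}

Let $\ell\ge2$ be even. From now on $C$ denotes constants that depend only on $\ell$. Let $j_k$ be the spherical Bessel functions, and put $J(r)=(-1)^{\ell/2}rj_\ell(r)$. Then $-J''+\nu r^{-2}J=J$, and $J=O(r^{\ell+1})$ at the origin. Because $\ell$ is even, the elementary formula for $j_\ell$ takes the form
$$
J=f\sin r+g\cos r .
$$
Here $f$ is an even polynomial in $1/r$ of degree $\ell$ with $f(\infty)=1$, and $g$ is an odd polynomial in $1/r$ of degree $\ell-1$. For example, $f=1-3/r^2$ and $g=3/r$ when $\ell=2$. Comparing the coefficients of $\sin r$ and $\cos r$ in the equation for $J$ gives
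\begin{equation}\label{fg}
f''=\frac{\nu f}{r^2}+2g',\qquad g''=\frac{\nu g}{r^2}-2f' .
\end{equation}

We replace $\sin r$ by $y$ in the formula for $J$, and define
$$
\Phi=fy+gy',\qquad q=-2g'P-gP',\qquad q_0=-2g'P_0-gP_0' .
$$
For $\ell=2$ this is akin to the transformations used to order the levels of radial Schr\"odinger operators \cite{GM}. We normalize the solution $Z$ of $HZ=0$ from Lemma \ref{pieces} by $Z/J\to1$ as $r\to0$. Its Volterra equation and \eqref{basic} show that
\begin{equation}\label{Zlim}
r^{-\ell-1}(Z-J)\to0\quad\mbox{uniformly on bounded intervals as }\vr\to0 .
\end{equation}

\begin{lemma}\label{Phi}
The following statements hold.
\begin{enumerate}
\item[(i)] $H\Phi=qy$ on $(0,\infty)$, and $(\Phi Z'-\Phi'Z)(r)=\int_0^rqyZ$.
\item[(ii)] $|q|\le C\vr r^{2-\ell}$ for $r\le1$.
\item[(iii)] If $\vr\le1$, then $|q|+r|q'|\le C\vr/r$ for $r\ge1$, and
$$
\int_\Lambda^\infty|qy\Phi|\le C\vr^2\,\frac{(\log\Lambda)^2}{\Lambda}\qquad\mbox{for }\Lambda\ge2 .
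$$
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Since $y''=(P-1)y$ and $\lambda-V=P-1$,
$$
H\Phi=\Big(-f''+\frac{\nu f}{r^2}+2g'-2g'P-gP'\Big)y+\Big(-g''+\frac{\nu g}{r^2}-2f'\Big)y' .
$$
By \eqref{fg} this equals $qy$. Hence $(\Phi Z'-\Phi'Z)'=qyZ$. At the origin $\Phi=O(r^{1-\ell})$ and $\Phi'=O(r^{-\ell})$, so this Wronskian is $O(r)$.

$(ii)$ This follows from \eqref{basic}.

$(iii)$ For $r\ge1$ we have $|g|+r|g'|+r^2|g''|\le C/r$. Also $r^2P''=y^2-2rP'$. So Lemma \ref{bounds} gives
$$
|q|\le C\vr\,\frac{\log(2r)}{r^2},\qquad r|q'|\le C\,\frac{\vr\log(2r)+y^2}{r^2}\le\frac{C\vr}r .
$$
Moreover $|y\Phi|\le C(y^2+\vr)$ by \eqref{basic}. The second bound of Lemma \ref{bounds} now shows that
$$
\int_s^{2s}|qy\Phi|\le C\vr^2\,\frac{(\log s)^2}{s}\qquad\mbox{for }s\ge2 .
$$
Summing over $s=2^j\Lambda$ finishes the proof.
\end{proof}

The sign in the next lemma is what produces the instability.

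\begin{lemma}\label{sign}
The integral $\displaystyle\delta_\ell=\int q_0J\sin r\,dr$ converges absolutely, and $\delta_\ell>0$.
\end{lemma}

\begin{proof}
The integrand is bounded near $0$ and is $O(r^{-2}\log r)$ at infinity. By \eqref{fg}, the function $f^2+g^2+fg'-f'g$ has zero derivative, so it equals its limit $1$ at infinity. Inserting $J=f\sin r+g\cos r$, we obtain
$$
(gJ\sin r)'-2g'J\sin r=J^2-(f^2+g^2+fg'-f'g)\sin^2r=J^2-\sin^2r .
$$
The recurrences $j_{k-1}+j_{k+1}=(2k+1)j_k/r$ and $j_{k-1}-j_{k+1}=2j_k'+j_k/r$ give
$$
r^2(j_{k-1}^2-j_{k+1}^2)=(2k+1)(rj_k^2)' .
$$
Summing over odd $k<\ell$, we find
$$
\sin^2r-J^2=S',\qquad S=\sum_{k<\ell,\ k\ \mathrm{odd}}(2k+1)\,rj_k^2\ \ge0 .
$$
Therefore
$$
q_0J\sin r=P_0'S-\big(P_0(S+gJ\sin r)\big)' .
$$
The function $P_0(S+gJ\sin r)$ vanishes at $0$ and is $O(r^{-1}\log r)$ at infinity. Hence $\delta_\ell=\int P_0'S>0$.
\end{proof}

The function $q$ itself is too concentrated near the origin to serve as $\psi$. We move this part of it to a large scale $\Lambda$, while keeping its integral against $yZ$.

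\begin{proposition}\label{cond}
There is $\vr_\ell>0$ such that every state with $\vr\le\vr_\ell$ satisfies $(I)_\ell$.
\end{proposition}

\begin{proof}
Fix a smooth function $\zeta:[0,\infty)\to[0,1]$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Fix also $b\in C_c^\infty(1,2)$ with $\int b=2$. Put
$$
\zeta_\Lambda(r)=\zeta(r/\Lambda),\qquad b_\Lambda(r)=\Lambda^{-1}b(r/\Lambda).
$$
Since $J=\sin r+O(1/r)$, we have $\int b_\Lambda J\sin r\to1$ as $\Lambda\to\infty$. We take $\Lambda\ge2$ so large that this integral exceeds $1/2$. Below, $\Lambda$ is fixed while $\vr\to0$, and $C$ does not depend on $\Lambda$.

\medskip
\noindent{\bf Step 1: definition of $\psi$.} Let $\psi=\zeta_\Lambda q+\vr\theta b_\Lambda$, where the number $\theta$ is chosen so that
\begin{equation}\label{moment}
\int_0^{2\Lambda}\psi yZ=\int_0^{2\Lambda}qyZ .
\end{equation}
By \eqref{limit}, \eqref{Zlim} and Lemma \ref{Phi}$(ii)$, this determines $\theta$ for small $\vr$, and
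$$
\theta\to\frac{\int(1-\zeta_\Lambda)q_0J\sin r}{\int b_\Lambda J\sin r}.
$$
So $|\theta|\le C$ for small $\vr$. The function $\psi$ vanishes on $(0,\Lambda]$, and Lemma \ref{Phi}$(iii)$ gives $|\psi|+r|\psi'|\le C\vr/r$. Hence
\begin{equation}\label{e1}
\|\psi\|_*^2\le C\vr^2/\Lambda .
\end{equation}

\medskip
\noindent{\bf Step 2: definition of $\chi$.} On $[2\Lambda,\infty)$ we have $\psi=q$, so $H\Phi=y\psi$ there. Let $\chi$ be the solution of the differential equation $H\chi=y\psi$ on $(0,\infty)$ which equals $\Phi$ on $[2\Lambda,\infty)$. Then $(\chi Z'-\chi'Z)'=\psi yZ$. By Lemma \ref{Phi}$(i)$ and \eqref{moment},
$$
\chi Z'-\chi'Z=\int_0^{2\Lambda}(q-\psi)yZ=0\qquad\mbox{on }(0,\Lambda] .
$$
So $\chi$ is a multiple of $Z$ near the origin. At infinity $\chi$ and $\chi'$ decay exponentially. Hence $\chi\in D(H)$.

\medskip
\noindent{\bf Step 3: the inequality.} As $\vr\to0$, the Cauchy data of $\chi/a$ at $2\Lambda$ tend to those of $J$. On $[\Lambda,2\Lambda]$, both $P$ and the source $y\psi/a$ tend to $0$ uniformly. Hence $\chi/a\to J$ uniformly on this interval, and the same is true of $Z$. Since $\psi y/(\vr a)$ stays bounded, \eqref{moment} gives
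\begin{equation}\label{e2}
\lim_{\vr\to0}\frac1{\vr^2}\int_0^{2\Lambda}y\psi\chi=\lim_{\vr\to0}\frac1{\vr a}\int_0^{2\Lambda}qyZ=\int_0^{2\Lambda}q_0J\sin r .
\end{equation}
On $[2\Lambda,\infty)$ we have $y\psi\chi=qy\Phi$. Combining \eqref{e1}, \eqref{e2} and Lemma \ref{Phi}$(iii)$,
$$
\liminf_{\vr\to0}\frac1{\vr^2}\Big(2\int y\psi\chi-\|\psi\|_*^2\Big)\ge2\int_0^{2\Lambda}q_0J\sin r-C\,\frac{(\log\Lambda)^2}{\Lambda}.
$$
As $\Lambda\to\infty$, the right side tends to $2\delta_\ell$, which is positive by Lemma \ref{sign}. We fix $\Lambda$ so that the right side is positive. Then $(I)_\ell$ holds for all small $\vr$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Choose $n_\ell$ with $12/\log(n_\ell+1)\le\vr_\ell$. By Lemma \ref{small} and Proposition \ref{cond}, every $n$-th state with $n\ge n_\ell$ satisfies $(I)_\ell$ after the normalization \eqref{norm}. Lemma \ref{eig} gives a real solution of $(L)_\ell$ with $\sigma>0$. The corresponding functions on $\R^3$ belong to $D(L_-)=H^2(\R^3)$. Modes with linearly independent spherical harmonics are linearly independent, which proves the last assertion. \qed

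\section{Proof of Theorem \ref{main2}}

Let $X$ be the real Hilbert space of the even functions in $H^1(\R^3;\mathbb C)$. By Hardy's inequality, the nonlinearity in \eqref{H} comes from a bounded real trilinear map on $H^1$. By Duhamel's formula, the map $\mathcal S:\Psi(0)\mapsto e^{-i\lambda}\Psi(1)$ is therefore smooth near $u$ in $X$. It commutes with multiplication by $e^{i\vartheta}$, it fixes $u$, and $\mathcal S'(u)$ is the time-one map of \eqref{lin}.

For $\Psi$ near the circle $\{e^{i\vartheta}u\}$, let $\mathcal R\Psi=e^{-i\vartheta}\Psi$, where $\vartheta=\arg\int_{\R^3}u\Psi\,dx$. Put
$$
X_0=\Big\{v\in X:\ \operatorname{Im}\int_{\R^3}uv\,dx=0\Big\},\qquad F(v)=\mathcal R\mathcal S(u+v)-u .
$$
Then $F$ is a smooth map from a neighborhood of $0$ in $X_0$ into $X_0$, and $F(0)=0$.

Let $v=v_1+iv_2$ be a mode from Theorem \ref{main1} with $\ell=2$, taken at $t=0$. It is even and orthogonal to $u$, so $v\in X_0$ and $F'(0)v=e^\sigma v$. By Proposition \ref{Henry}, there is a ball around $0$ in $X_0$ which is left by the iterates of arbitrarily small points.

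Suppose that $u$ were orbitally stable. If an even function $\Psi$ is within distance $\eta$ of $e^{i\vartheta}u(\cdot-\xi)$ in $H^1$, then $\|u(\cdot+\xi)-u(\cdot-\xi)\|_{H^1}\le2\eta$. For small $\eta$ this forces $\xi$ to be small, and so $\mathcal R\Psi$ is close to $u$. Thus all the iterates
$$
F^j(v)=\mathcal R\mathcal S^j(u+v)-u
$$
of a sufficiently small $v\in X_0$ would stay in any prescribed ball. This is a contradiction. \qed

\section{Proof of Theorem \ref{main3}}

In this section we do not use the normalization \eqref{norm}. Set $x=\lambda_nr/\mu_n$ and
$$
h_n=\frac{\sqrt{\lambda_n}}{\mu_n},\qquad z_n(x)=\frac{y_n(r)}{\sqrt{\lambda_n}},\qquad w_n(x)=\frac{V_n(r)}{\lambda_n}-1,\qquad m_n(x)=\int_0^xz_n^2 .
$$
We must show that $\pi nh_n\to\frac23|\tau_*|^{3/2}$. By \eqref{ode},
\begin{equation}\label{sc}
h_n^2z_n''+w_nz_n=0,\qquad w_n(x)=-1+\int_x^\infty\frac{m_n(s)}{s^2}\,ds,\qquad m_n(\infty)=1 .
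\end{equation}
Identity \eqref{vir} becomes $\int m_n^2/x^2=4/3$. Since $m_n$ is nondecreasing, it follows that
\begin{equation}\label{m0}
m_n(x)^2\le4x/3 .
\end{equation}

We have $w_n\le1/x-1$, so the zeros of $z_n$ lie in $[0,1)$. The equation $h_n^2z''+z/x=0$ has the solution $\sqrt x\,J_1(2\sqrt x/h_n)$, and the $k$-th positive zero of the Bessel function $J_1$ exceeds $k\pi$. By Sturm's comparison theorem,
\begin{equation}\label{count}
\#\{x\in(0,\delta]:z_n(x)=0\}\le\frac{2\sqrt\delta}{\pi h_n}\qquad\mbox{for every }\delta>0 .
\end{equation}
Taking $\delta=1$, we see that $h_n\to0$.

By Helly's theorem, every subsequence has a further subsequence along which $m_n\to m$ almost everywhere. Along it, $w_n\to w=-1+\int_x^\infty m/s^2$ locally uniformly in $(0,\infty)$.

\begin{lemma}\label{prof}
We have $w>0$ on $(0,1)$, $w(1)=0$ and $m(1-)=1$. Moreover, there is $c>0$ such that $m'=c/(2\sqrt w)$ on $(0,1)$.
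\end{lemma}

\begin{proof}
For $x\ge2$, \eqref{sc} gives $h_n^2(z_n^2)''\ge z_n^2$. Testing this with a smooth function that vanishes for $x\le2$ and equals $1$ for $x\ge3$, we get $\int_3^\infty z_n^2=O(h_n^2)$. Hence $m=1$ on $(3,\infty)$.

Let $e_n=h_n^2z_n'^2+w_nz_n^2$. Then
$$
e_n'=-\frac{(m_n^2)'}{2x^2},\qquad e_n(\infty)=0,\qquad e_n-2w_nz_n^2=\frac{h_n^2}2(z_n^2)'' .
$$
So $e_n$ is nonincreasing and $0\le e_n\le1/(2x^2)$. After a further extraction, $e_n\to e\ge0$ almost everywhere. Since $h_n\to0$ and $\int z_n^2=1$, we obtain two identities between measures on $(0,\infty)$:
\begin{equation}\label{meas}
de=-\frac{d(m^2)}{2x^2},\qquad e\,dx=2w\,dm .
\end{equation}

The function $w$ is continuous and nonincreasing. Write $\{w>0\}=(0,x_0)$, where $0\le x_0\le1$. On $(x_0,\infty)$ the second identity forces $e=0$, and then the first gives $m=1$. By \eqref{m0}, $x_0>0$. Since $w=1/x-1$ on $(x_0,\infty)$ and $w(x_0)=0$, we get $x_0=1$.

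On $(0,1)$, \eqref{meas} shows that $m$ and $e$ are locally Lipschitz, with
$$
m'=\frac e{2w},\qquad e'=-\frac{mm'}{x^2}=\frac{w'e}{2w}.
$$
Hence $e=c\sqrt w$ there, for some $c\ge0$. In particular $e$ has no jump at $1$. By the first identity in \eqref{meas}, neither has $m$, so $m(1-)=1$. Finally $c>0$, because $m(0+)=0$ by \eqref{m0}.
\end{proof}

\begin{lemma}\label{airy}
We have $\displaystyle\int_0^1\sqrt w\,dx=\frac23|\tau_*|^{3/2}$.
\end{lemma}

\begin{proof}
On $(0,1)$ put $\tau=c^{-2/3}(w-m/x)$. Since $w'=-m/x^2$, Lemma \ref{prof} gives
$$
\frac{d\tau}{dx}=-\frac{c^{1/3}}{2x\sqrt w}<0 .
$$
Regard $\xi=\sqrt x$ as a function of $\tau$. Then
$$
\xi_\tau=-c^{-1/3}\sqrt{xw},\qquad\xi_{\tau\tau}=c^{-2/3}\sqrt x\,(w+xw')=\tau\xi .
$$
By \eqref{m0}, $xw=O(\sqrt x)$. So $\xi$ and $\xi_\tau$ both tend to $0$ as $x\to0$. A nonzero solution of Airy's equation cannot do this at a finite point. Hence $\tau\to+\infty$, and $\xi$ is a multiple of $\Ai$.

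The derivative $\xi_\tau$ is negative for $x<1$ and vanishes at $x=1$, where $\tau=-c^{-2/3}$. Thus $-c^{-2/3}=\tau_*$ and $\xi(\tau_*)=1$. A primitive of $\xi_\tau^2$ is $\frac13(2\xi\xi_\tau+\tau\xi_\tau^2-\tau^2\xi^2)$. Therefore
$$
\int_0^1\sqrt w\,dx=2c^{1/3}\int_{\tau_*}^\infty\xi_\tau^2\,d\tau=\frac23c^{1/3}\tau_*^2=\frac23|\tau_*|^{3/2}.\qedhere
$$
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{main3}.}
On an interval of length $l$ where $\alpha\le w_n\le\beta$, the number of zeros of $z_n$ lies between
$$
\frac{l\sqrt{\alpha^+}}{\pi h_n}-1\qquad\mbox{and}\qquad\frac{l\sqrt{\beta^+}}{\pi h_n}+1 .
$$
We apply this to finer and finer partitions of $[\delta,1]$, where $w_n\to w$ uniformly. It follows that $\pi h_n$ times the number of zeros in $[\delta,1]$ tends to $\int_\delta^1\sqrt w$. By \eqref{count}, the remaining zeros contribute at most $2\sqrt\delta$. Letting $\delta\to0$ and using Lemma \ref{airy},
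$$
\pi nh_n\to\frac23|\tau_*|^{3/2}.
$$
The limit does not depend on the subsequence, so the whole sequence converges. \qed

\end{document}
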